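# Carrollian Amplitudes from Witten Diagrams: Loops and All Orders in the Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flat limit of a Witten diagram in AdS$_{d+1}$ is expected to be a Carrollian amplitude, with the inverse radius $c=1/\ell$ acting as the speed of light on the boundary. We prove this as a limit of distributions, at non-zero energies and non-collinear momenta, for every multiplicity and every $d\geq2$. The result covers scalar trees away from their poles. It also covers convergent diagrams of any loop order in which no vertex carries exactly one external leg once off-shell tree lines have been contracted. When every remaining vertex carries at least two legs, we obtain the complete asymptotic expansion in $c$. This includes one-loop $\phi^4$ diagrams in AdS$_4$, and for trees we give all coefficients explicitly. The exchanged dimensions reappear at order $c^2$, individual conformal blocks decouple to all orders, and loops detect the AdS boundary condition at order $c^{d-1}$.

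## 1 Introduction

Soon after the discovery of AdS/CFT, it was proposed that flat space scattering could be recovered by aiming wave packets at a small region of the bulk [1,2]. This idea led to the bulk-point singularity of Lorentzian correlators [3,4] and to the flat limit of Mellin amplitudes [5,6]. A recurring difficulty is to show that the rest of AdS does not contribute, since wave packets have tails and are refocused by the boundary [7].

Carrollian holography gives this limit a boundary meaning. Massless amplitudes written in position space at null infinity behave as correlators of a Carrollian CFT [8–10]. Their relation to AdS correlators was studied in [11,12]. Alday, Nocchi, Ruzziconi and Yelleshpur Srikant [13] observed that the integrand of a Witten diagram in Bondi coordinates tends to that of a Feynman diagram as $\ell\to\infty$. For scalar tree-level correlators in AdS$_4$ with up to four points, they obtained the same answer by sending the boundary speed of light $c=1/\ell$ to zero.

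This correspondence has since been extended to general dimensions [14], to cubic scalar trees of any multiplicity through the scattering equations [15], and to spinning two- and three-point functions [16]. Physical arguments for general diagrams and higher points appear in [17,18]. Loop-level Carrollian amplitudes have been computed directly in flat space [19,20], and flat limits of particular loops have been taken in Mellin space [5,6,21]. Subleading orders in $c$ were studied for two-point functions in [16], and curvature expansions are familiar in Mellin space [22]. To our knowledge, there is no estimate that justifies taking the Carrollian limit inside loop integrals, and no complete expansion in $c$ of an interacting Lorentzian correlator at general multiplicity.

In this work we provide both, for scalar fields at non-zero energies and non-collinear momenta. We show that:

(i) the Carrollian limit exists and equals the Feynman diagram for a class of graphs of unbounded loop order (Theorem 1);

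(ii) for a subclass containing all trees and the one-loop $\phi^4$ polygons, there is an asymptotic expansion to all orders in $c$ (Theorem 2), which extends to the renormalised bubble in AdS$_4$;

(iii) for trees, the expansion is given in closed form by (5.5) and (5.6);

(iv) the tree formula extends to exchanged dimensions that grow with $\ell$, a regime left open in [13], and then yields massive propagators.

Several ingredients are known. Focusing on a bulk point goes back to [1–3], real-time contours in holography to [23], and scaling expansions of curved space Feynman integrands to [24]. The Casimir equation for Witten diagrams [25] underlies their differential representation [26,27], which was used in the Carrollian setting in [15,28]. We add estimates that are uniform in $c$, and these turn the formal manipulations into asymptotic statements.

Section 2 fixes our flat space conventions and the class of graphs. Section 3 constructs the Lorentzian Witten diagrams and states the theorems. Section 4 contains the bulk analysis. Section 5 completes the proofs by a boundary argument and works out contact, exchange and loop diagrams. Section 6 lists what is not covered, and two appendices contain propagator bounds.

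## 2 Carrollian amplitudes in Minkowski space

### 2.1 Definition and kinematics

We work in $D=d+1\geq3$ dimensions with mostly plus signature, and set $a=(d-1)/2$. Planar Bondi coordinates $(u,r,x)$, with $x\in\mathbb R^{d-1}$, are defined by $Y=u\,\bar q+r\,q(x)$, where

$$q(x)=\tfrac1{\sqrt2}\Big(1+\tfrac{x^2}{2},\ \sqrt2\,x,\ 1-\tfrac{x^2}{2}\Big),\qquad \bar q=\tfrac1{\sqrt2}(1,0,-1).\tag{2.1}$$

Both vectors are null, with $q\cdot\bar q=-1$ and $q(x)\cdot q(x')=-\frac12|x-x'|^2$. The external momenta are $p_i=\epsilon_i\omega_iq(x_i)$, with $\epsilon_i=+1$ for outgoing and $\epsilon_i=-1$ for incoming particles. The Carrollian amplitude associated with a momentum space amplitude $A$ is

$$C(u,x)=\int_0^\infty\prod_{i=1}^n\frac{d\omega_i}{2\pi}\,\omega_i^{\Delta_i-1}e^{-i\epsilon_i\omega_iu_i}\,A(\omega,x).\tag{2.2}$$

For integer $\Delta_i$ this is, up to a phase, the correlator of the descendants $\partial_u^{\Delta_i-1}\Phi$ considered in [10,13].

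The amplitude $A$ includes the momentum-conserving delta function. We regard it as a distribution on

$$\Omega=\{(\omega,x):\ \omega_i>0,\ \ x_i\neq x_j\ \text{for } i\neq j\}.$$

Pairing $A$ with $f\in C_c^\infty(\Omega)$ amounts to smearing $C$ with a wave packet in $u$ and $x$.

By a partition of unity and a Fourier series, every such $f$ is a rapidly convergent sum of products $\prod_if_i(\omega_i,x_i)$ whose factors have disjoint compact $x$-supports $Q_i$. Each estimate in Section 4 involves finitely many derivatives of the $f_i$, so it suffices to treat such products there.

### 2.2 Feynman diagrams

Let $\mathcal G$ be a connected graph with $V$ vertices, $E$ internal lines and $n$ external legs. We omit couplings and symmetry factors. In terms of the wave packets $\varphi_i^0(Y)=\int d\omega\,dx\,f_i\,e^{-i\epsilon_i\omega q\cdot Y}$, its Feynman integral is

$$\langle A_{\mathcal G},f\rangle=\lim_{\varepsilon\to0^+}\int\prod_v i(1-i\varepsilon)\,d^DY_v\ \prod_e\frac{\Gamma(a)}{4\pi^{D/2}(Y_e^2)^{a}}\ \prod_i\varphi^0_i(Y_{v(i)}).\tag{2.3}$$

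Here $Y_e$ is the separation of the ends of $e$, and $Y_e^2=-(1-i\varepsilon)^2(Y_e^0)^2+\vec Y_e^{\,2}$.

A *bridge* is an internal line whose removal disconnects the graph. It carries the momentum $p_e=\sum_{i\in I}p_i$, where $I$ is the set of legs on one side. Choose a set $\mathcal B$ of bridges, possibly empty, and let $\mathcal G/\mathcal B$ be the graph obtained by contracting them. For these lines we use the momentum space Feynman rule,

$$A_{\mathcal G}=A_{\mathcal G/\mathcal B}\prod_{e\in\mathcal B}\frac1{p_e^2}\qquad\text{on}\qquad\Omega_{\mathcal B}=\Omega\cap\{p_e^2\neq0\ \text{for all } e\in\mathcal B\}.\tag{2.4}$$

Let $\mathcal V$ be the set of vertices of $\mathcal G/\mathcal B$ that carry external legs. We impose two conditions on this graph.

**(H1)** Every vertex in $\mathcal V$ carries at least two external legs.

**(H2)** For some $M$, with $|\cdot|$ the Euclidean norm,

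$$\int\prod_vd^DY_v\prod_{v\in\mathcal V}(1+|Y_v|)^{-M}\prod_e|Y_e|^{-2a}<\infty.\tag{2.5}$$

Condition (H2) is ordinary Euclidean ultraviolet and infrared convergence. Section 4 will show in passing that the limit (2.3) for $\mathcal G/\mathcal B$ exists under these conditions.

Every tree satisfies both, with $\mathcal B$ the set of all internal lines. In a theory with quartic or higher vertices, contracting the bridges of a one-loop graph gives a polygon with at least two legs at each vertex. In $D=4$, square fishnets with at least two legs at each boundary vertex give examples with arbitrarily many loops.

## 3 Witten diagrams in Lorentzian AdS

### 3.1 Coordinates and propagators

We set the AdS radius to one and restore it by rescaling coordinates with $c=1/\ell$. A point $X=(X^T;X^\mu)$ obeys $-(X^T)^2+X^\mu X_\mu=-1$. Global coordinates are

$$X=\frac{(\cos\tau;\ \sin\tau,\ y)}{\varrho},\qquad\varrho=\sqrt{1-y^2},\qquad d\mathrm{vol}=\frac{d\tau\,d^dy}{\varrho^{\,d+2}},\tag{3.1}$$

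with $|y|<1$. The *bulk point* $X_*$ is $\tau=y=0$. Bondi coordinates are

$$X=cr\,P(cu,x)+(1;\,cu\,\bar q),\qquad P(t,x)=\big(-t;\ q(x)-\tfrac12t^2\bar q\big).\tag{3.2}$$

They give $\ell^2dX^2=-c^2r^2du^2-2\,du\,dr+r^2dx^2$, as in [13].

Outgoing and incoming operators are inserted at $\epsilon P(t,x)$ with $t=cu$, in two adjacent Poincaré patches. Write $\epsilon P=\varkappa\,(\cos\tau_P;\sin\tau_P,\hat n)$ with $\varkappa>0$. At $t=0$ we have $\tau_P=\epsilon\pi/2$ and $\hat n=\epsilon\,\hat q(x)$, where $\hat q=\vec q/q^0$. For $|t|\le\frac14$ we have $|\tau_P|<2$.

The bulk-to-boundary propagator of dimension $\Delta>0$ is

$$K=(-2\epsilon P\cdot X)^{-\Delta}=\varkappa^{-\Delta}\Big(\frac{\varrho}{2\Phi}\Big)^{\Delta},\qquad\Phi=\cos(\tau-\tau_P)-y\cdot\hat n.\tag{3.3}$$

The bulk-to-bulk propagator depends on the chordal distance

$$\zeta=(X-X')^2=\frac{2\,[\cos(\tau-\tau')-y\cdot y'-\varrho\varrho']}{\varrho\varrho'}.\tag{3.4}$$

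For $\Delta>\frac{d-2}2$ and $\xi=2/(\zeta+2)$, it reads

$$G_\Delta=\frac{\Gamma(\Delta)\,\xi^\Delta}{2^{\Delta+1}\pi^{d/2}\,\Gamma(\Delta-\frac d2+1)}\ {}_2F_1\Big(\tfrac\Delta2,\tfrac{\Delta+1}2;\Delta-\tfrac d2+1;\xi^2\Big).\tag{3.5}$$

In Euclidean signature $(\mu-\Box)G_\Delta=\delta$, with $\mu=\Delta(\Delta-d)$. On functions of $\zeta$ one has $\Box=\zeta(\zeta+4)\partial_\zeta^2+D(\zeta+2)\partial_\zeta$. The resulting Fuchsian equation has exponents $0$ and $-a$ at both $\zeta=0$ and $\zeta=-4$. Together with (3.5), this gives three properties.

**(P1)** $\zeta^\Delta G_\Delta$ is holomorphic off the cut $[-4,0]$, including at infinity.

**(P2)** For $\zeta>0$, $G_\Delta$ is bounded above and below by positive multiples of $\zeta^{-a}(1+\zeta)^{a-\Delta}$. Off the cut, $|G_\Delta(\zeta)|\le C\,G_\Delta(|\zeta|)\,(1+|\zeta+4|^{-k})$ for some $k$.

**(P3)** Near $\zeta=0$, $G_\Delta=\zeta^{-a}g_1(\zeta)+g_2(\zeta)$ for even $d$, and $G_\Delta=\zeta^{-a}g_1(\zeta)+g_2(\zeta)\log\zeta$ for odd $d$. The functions $g_1,g_2$ are holomorphic, and $g_1(0)=\Gamma(a)/(4\pi^{D/2})$.

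### 3.2 Analytic continuation to Lorentzian signature

We place all global times on a contour $\tau=\gamma(s)$, $s\in\mathbb R$. Call $\gamma$ *admissible* if $\gamma(s)+is$ is smooth and bounded together with all its derivatives, and $\inf(-\operatorname{Im}\gamma')>0$. The contour $\gamma=-is$ gives Euclidean AdS. Admissible contours form a convex set, so continuity fixes all branches. Define

$$W_\gamma[\Theta]=\int\prod_i ds_i\,d\hat n_i\prod_v\frac{i\gamma'(s_v)\,ds_v\,d^dy_v}{\varrho_v^{\,d+2}}\ \Theta\ \prod_eG_{\Delta_e}\prod_i\Big(\frac{\varrho_{v(i)}}{2\Phi_i}\Big)^{\Delta_i}.\tag{3.6}$$

The weight $\Theta$ is smooth with bounded derivatives, and has compact support in the set of distinct boundary points. For the correlator itself it does not depend on the vertices. Our last hypothesis says that the Euclidean diagrams exist.

**(H3)** For $\mathcal G$, and for every graph obtained by contracting a subset of $\mathcal B$, the Euclidean integral over the vertices is a locally integrable function of distinct boundary points.

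Appendix A shows that, on bounded families of contours with $-\operatorname{Im}\gamma'\ge\varepsilon$,

$$|\text{integrand on }\gamma|\le C\,\varepsilon^{-N_0}\times(\text{Euclidean integrand})\tag{3.7}$$

for an integer $N_0$ that depends only on the diagram. By dominated convergence, $W_\gamma[\Theta]$ is therefore holomorphic in $\gamma$. Its variation under $\delta\gamma=\beta\gamma'$ is

$$\delta W_\gamma[\Theta]=-W_\gamma\Big[\sum_i\partial_{s_i}\big(\beta(s_i)\Theta\big)+\sum_v\beta(s_v)\,\partial_{s_v}\Theta\Big].\tag{3.8}$$

For real $\beta$, this is the invariance of (3.6) under the change of variables $s\to s+\beta(s)$. Both sides are complex linear in $\beta$, so it holds for complex $\beta$ too. In particular, the correlator does not change when the contour is deformed away from the external times.

Let $\gamma_0$ be a smooth unit-speed curve with $\gamma_0'$ in the closed fourth quadrant, such that $\gamma_0(s)=s$ for $|s|\le2$ and $\gamma_0'=-i$ for $|s|\ge3$. Then $|\operatorname{Re}\gamma_0|\le3<\pi$. Let $h$ be smooth and non-decreasing, with $h(s)=s$ for $|s|\le3$ and $h'=0$ for $|s|\geq4$. The contours

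$$\gamma_\varepsilon=\gamma_0-i\varepsilon h,\qquad0<\varepsilon\le1,$$

are admissible. They implement the time-ordering prescription $\tau=(1-i\varepsilon)s$ on $|s|\le2$.

Put $w(\varepsilon)=W_{\gamma_\varepsilon}[\Theta]$. By (3.8), $w^{(m)}=W_{\gamma_\varepsilon}[L_m\Theta]$, where $L_m$ is a differential operator of order $m$ whose coefficients are smooth and bounded uniformly in $\varepsilon$. Hence every derivative of $w$ is $O(\varepsilon^{-N_0})$. Taylor's formula about $\varepsilon=1$ then shows that the limit exists:

$$w(0^+)=\sum_{m=0}^{N_0}\frac{(-1)^m}{m!}w^{(m)}(1)+\frac{(-1)^{N_0+1}}{N_0!}\int_0^1\varepsilon^{N_0}\,w^{(N_0+1)}(\varepsilon)\,d\varepsilon.\tag{3.9}$$

This is the classical argument for boundary values of holomorphic functions [29]. Its value here is that it bounds a Lorentzian integral by Euclidean ones.

After including the factors $\varkappa_i^{-\Delta_i}$, we obtain the time-ordered correlator $W(t,x)$. It is a distribution of order at most $N_0+1$ on distinct points with $|t_i|\le\frac14$.

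### 3.3 Statement of the results

We rescale the correlator by

$$\mathcal C_c(u,x)=c^{2aE-DV}\,W(cu,x)\prod_iZ_i,\qquad Z_i=\frac{(2c)^{\Delta_i}e^{i\pi\Delta_i/2}\,\Gamma(\Delta_i)}{2\pi}.\tag{3.10}$$

The first factor restores $\ell$ in the lines and vertices. The factors $Z_i$ implement the electric scaling of [13] in our normalisation.

Fix a smooth function $\chi$, supported in $|t|\le\frac14$ and equal to one near $t=0$. Inverting (2.2), we define

$$\mathcal A_c(\omega,x)=\int\prod_i du_i\ \chi(cu_i)\,\omega_i^{1-\Delta_i}e^{i\epsilon_i\omega_iu_i}\ \mathcal C_c(u,x).\tag{3.11}$$

Since $W$ has finite order,

$$|\langle\mathcal A_c,f\rangle|\le C_f\,c^{-N_1},\qquad N_1\text{ independent of }f.\tag{3.12}$$

Wave packets decay rapidly in $u$, so a change of $\chi$ alters $\mathcal A_c$ by $O(c^\infty)$, meaning $O(c^N)$ for every $N$. The symbol $\simeq$ denotes an asymptotic expansion as $c\to0$, valid on each test function.

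**Theorem 1.** *Under (H1)–(H3), $\mathcal A_c\to A_{\mathcal G}$ as distributions on $\Omega_{\mathcal B}$.*

**Theorem 2.** *Assume (H3), and suppose that every vertex of $\mathcal G/\mathcal B$ carries at least two external legs. Let $E'$ be the number of internal lines of $\mathcal G/\mathcal B$. Then there are distributions $A_{k,m,j}$ on $\Omega_{\mathcal B}$ such that*

$$\mathcal A_c\simeq\sum_{k=0}^\infty\sum_{m=0}^{E'}\sum_{j=0}^mc^{2k+(d-1)m}(\log c)^j\,A_{k,m,j},\qquad A_{0,0,0}=A_{\mathcal G}.\tag{3.13}$$

*For even $d$, only $j=0$ occurs.*

We prove both theorems for $\mathcal B=\emptyset$ in Section 4 and restore the bridges in Section 5.1.

## 4 Flat limit of Witten diagrams in the bulk

### 4.1 Localisation at the bulk point

In $\langle\mathcal A_c,f\rangle$, leg $i$ is smeared with $\chi(t)F_i(t/c,x)$, where

$$F_i(u,x)=\int d\omega\ \omega^{1-\Delta_i}e^{i\epsilon_i\omega u}f_i(\omega,x).$$

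Let $\theta$ be a smooth cutoff that equals one near $X_*$ and is supported in a small neighbourhood $U$ of it, independent of $c$. We claim that inserting $\prod_{v\in\mathcal V}\theta(X_v)$ changes $\langle\mathcal A_c,f\rangle$ by $O(c^\infty)$.

Call a *source* for leg $i$ any function $\alpha(t,x)F(t/c,x)$ of the following kind. The factor $\alpha$ is smooth and supported in $|t|\le\frac14$. The factor $F$ is a Schwartz function with $x$-support in $Q_i$, whose Fourier transform in $u$ vanishes near zero. Thus $F=\partial_u^NF_N$ with $F_N$ Schwartz, for every $N$.

The operators $L_m$ map products of sources to finite sums of such products, at the cost of fixed powers of $1/c$. By (3.9), it is enough to bound by $C_Nc^N\varepsilon^{-N_0}$ the part of (3.6) in which some $v\in\mathcal V$ stays away from $X_*$. For any fixed $\delta>0$, the part of a source with $|t|\ge\delta$ is $O(c^\infty)$ and is handled by (3.7). We may therefore take $|t|$ as small as we like.

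Consider the set of radial null rays

$$R_i=\{(s,y):\ \gamma_0(s)\in\mathbb R,\ \ y=\hat q(x)\sin\gamma_0(s)\ \text{for some }x\in Q_i\}.$$

On any closed subset of $\mathbb R\times\{|y|\le1\}$ disjoint from $R_i$, we show that

$$\Big|\int dt\,dx\ \alpha(t,x)F(t/c,x)\,K\Big|\le C_N\,c^N\varrho^{\Delta_i}e^{-\Delta_i|s|},\tag{4.1}$$

uniformly in $\varepsilon$.

For $|s|\ge4$, all $t$-derivatives of $\Phi^{-\Delta_i}$ are $O(e^{-\Delta_i|s|})$. Writing $F(t/c)=c^N\partial_t^N[F_N(t/c)]$ and integrating by parts gives (4.1).

The remaining range of $(s,y,x,\varepsilon)$ is compact once $\varepsilon=0$ and $|y|=1$ are included, and $\Phi$ is smooth on it. We can thus argue locally at $t=0$. There are three cases.

1. If $\Phi\neq0$, we integrate by parts in $t$ as before.

2. If $\Phi=0$ and $\partial_x\Phi\neq0$, we first integrate by parts $k$ times in one component of $x$. This costs no power of $c$, and replaces $\Phi^{-\Delta_i}$ by a primitive of the form $\Phi^{k-\Delta_i}(a_k+b_k\log\Phi)$. The argument of $\Phi$ is bounded. For $k>N+\Delta_i$ the primitive therefore has $N$ bounded $t$-derivatives, uniformly in $\varepsilon>0$, and we can integrate by parts in $t$.

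3. Suppose $\Phi=\partial_x\Phi=0$. For $\varepsilon>0$, the equation $\Phi=0$ forces $(s,y)$ to be the boundary point itself, which lies in $R_i$. For $\varepsilon=0$, it forces $\tau=\gamma_0(s)$ to be real. Then $\partial_x\Phi=0$ makes $y$ parallel to $\hat n$, and $\Phi=0$ gives $y=\hat q(x)\sin\tau$. So this case occurs only on $R_i$.

This proves (4.1).

By (H1), a vertex $v\in\mathcal V$ carries two legs $i$ and $j$. Since $Q_i\cap Q_j=\emptyset$, the sets $R_i$ and $R_j$ meet only where $\sin\tau=0$. Because $|\tau|<\pi$ on the real part of the contour, they meet only at $X_*$. The region away from $X_*$ is therefore covered by two closed sets, on each of which (4.1) holds for one of these legs.

Finally, $\varrho^{\Delta_i}e^{-\Delta_i|s|}$ is bounded by a multiple of the Euclidean propagator $K$, uniformly on the support of the source. Bounding all other factors as in (3.7) and using (H3) proves the claim.

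### 4.2 Bulk-to-boundary propagators

On $U$ we have $\partial_t\Phi\neq0$, so the smeared legs converge in $C^\infty(U)$ as $\varepsilon\to0$. The time separation from the boundary point lies between $0$ and $\pi$, so the limiting propagator is $(-2\epsilon P\cdot X+i0)^{-\Delta}$.

It is convenient to use projective coordinates,

$$X=\frac{(1;\,cY)}{\sqrt{1-c^2Y^2}},\qquad d\mathrm{vol}=c^D(1-c^2Y^2)^{-\frac{D+1}2}d^DY.\tag{4.2}$$

A Schwinger parameter then gives the exact formula

$$ZK=(1-c^2Y^2)^{\Delta/2}\int_0^\infty\frac{d\omega}{2\pi}\,\omega^{\Delta-1}\exp\Big[-i\epsilon\omega\Big(u+q\cdot Y-\tfrac12c^2u^2\,\bar q\cdot Y\Big)\Big].\tag{4.3}$$

Let $\varphi_i(Y)=\int du\,dx\,\chi(cu)F_i\,Z_iK$. Treat $b=cY$ as an independent small parameter, and change variables to $u'=u-\frac12cu^2\,\bar q\cdot b$. On the support of $\chi(cu)$, the Jacobian and the ratio $u'/u$ are close to one. Hence

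$$\mathcal F(u',x;c,b)=\chi(cu)\,F_i(u,x)\,\frac{\partial u}{\partial u'}$$

is smooth in $(c,b)$, including at $c=0$, with values in the Schwartz functions of $u'$.

Each $c$-derivative of $\mathcal F$ at $c=0$ is a sum of polynomials in $u'$ times derivatives of $F_i$. Its Fourier transform is therefore supported in the $\omega$-support of $f_i$. Outside a neighbourhood of that support, the Fourier transform of $\mathcal F$ is $O(c^\infty)$ in every Schwartz seminorm. Since $\omega^{\Delta_i-1}$ is integrable at zero,

$$\varphi_i(Y)=\int d\omega\,dx\ f_i(\omega,x;c,cY)\,e^{-i\epsilon_i\omega q\cdot Y}+O(c^\infty),\tag{4.4}$$

uniformly with all $Y$-derivatives. Here $f_i(\omega,x;c,b)$ is smooth, is supported in a fixed compact subset of $(0,\infty)\times Q_i$, and equals $f_i$ at $c=b=0$.

The phase $\omega\,q(x)\cdot Y$ is stationary in $(\omega,x)$ only if $Y$ is proportional to $q(x)$. For two legs with disjoint $Q_i$, every direction of $Y$ is non-stationary for at least one of them. The product of the two integrals (4.4) is thus a Schwartz function of $Y$, depending smoothly on $(c,b)$. The errors remain $O(c^\infty)$ in Schwartz seminorms, because $|Y|\le C/c$ on $U$. Taylor's theorem now gives, in Schwartz space,

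$$J_v:=\theta\prod_{i\text{ at }v}\varphi_i\ \simeq\ \sum_{k\ge0}c^{2k}J_{v,k},\qquad J_{v,0}=\prod_{i\text{ at }v}\varphi_i^0.\tag{4.5}$$

The coefficients can be computed at fixed $Y$ by differentiating in $c$. Derivatives of $\chi(cu)$ vanish at $c=0$, so this amounts to expanding (4.3), which is even in $c$.

The coordinates $(\tau,y)$ are related to $cY$ by an odd diffeomorphism tangent to the identity. Hence (4.5) keeps its form and its leading term in the coordinates $Y=(s,y)/c$. We use these for the rest of this section.

### 4.3 Bulk-to-bulk propagators

For a function $\psi$ of the $Y_v$, $v\in\mathcal V$, supported where $cY_v\in U$, define

$$T_c[\psi]=\lim_{\varepsilon\to0}\ c^{2aE-DV}\int\prod_v\frac{i\gamma'_\varepsilon(s_v)\,ds_v\,d^dy_v}{\varrho_v^{\,d+2}}\ \psi\ \prod_eG_{\Delta_e}.\tag{4.6}$$

The Euclidean version converges by (H3), because $K$ is bounded below on $U$. The limit then exists by (3.9). The previous two subsections give

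$$\langle\mathcal A_c,f\rangle=T_c\Big[\prod_{v\in\mathcal V}J_v\Big]+O(c^\infty).\tag{4.7}$$

On $U$ we have $\gamma_\varepsilon=(1-i\varepsilon)s$. By (3.8), an $\varepsilon$-derivative of the integral in (4.6) acts on $\psi$ as

$$\frac{i}{1-i\varepsilon}\sum_{v\in\mathcal V}Y_v^0\frac{\partial}{\partial Y_v^0}.\tag{4.8}$$

This operator preserves Schwartz space and does not depend on $c$. Consequently, Euclidean bounds that are uniform in $c$ give Lorentzian bounds that are uniform in $c$.

Suppose now that every vertex lies in $\mathcal V$, and write $\zeta_e=c^2z_e$. The function $z_e$ is smooth and even in $c$, and equals $Y_e^2$ at $c=0$. Appendix A, and the fact that $\zeta$ vanishes to second order at coincident points, give

$$|z_e|\ge C^{-1}\varepsilon^2|Y_e|^2,\qquad|\partial_c^kz_e|\le C_k|Y_e|^2(1+|Y|)^k,\tag{4.9}$$

where $|Y|=\max_v|Y_v|$. By (P3),

$$c^{2a}G_{\Delta_e}=z_e^{-a}g_1(c^2z_e)+c^{d-1}g_2(c^2z_e)\times\begin{cases}1,&d\text{ even},\\2\log c+\log z_e,&d\text{ odd}.\end{cases}\tag{4.10}$$

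The integrand of (4.6), including the measure, is thus a finite sum of terms $c^{(d-1)m}(\log c)^j\,\mathcal R\,\psi$ with $j\le m\le E$. Each $\mathcal R$ is smooth and even in $c$. By (4.9),

$$|\partial_c^k\mathcal R|\le C_k\,\varepsilon^{-n_k}(1+|Y|)^{n_k}\prod_e|Y_e|^{-2a}\tag{4.11}$$

for some integers $n_k$. The last product is locally integrable by (H3) and is homogeneous, so it is integrable against Schwartz functions.

Apart from the measure factor $(1-i\varepsilon)^V$, each $\partial_c^k\mathcal R$ depends on $\varepsilon$ holomorphically through the combinations $(1-i\varepsilon)Y_v^0$. Therefore (4.8) and (3.9) apply to it separately. Its limit as $\varepsilon\to0$ is bounded by a Schwartz seminorm of $\psi$, uniformly in $c$.

We may now expand $\mathcal R$ in $c$ to any order, with integral remainder, and take $\varepsilon\to0$ term by term. Inserting (4.5) in (4.7) yields (3.13), and the leading term is (2.3). This proves Theorem 2 for $\mathcal B=\emptyset$. The coefficients are the flat space integrals obtained by expanding (4.3), (4.10) and the measure.

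### 4.4 Vertices without external legs

Vertices outside $\mathcal V$ are integrated over all of AdS. Let $B_j$ be the geodesic ball of radius $j$ about $X_*$ in Euclidean AdS, and take $U\subset B_1$.

Express $T_c[\prod J_v]$ through (3.9). By (4.5) and (4.8), the weights that appear converge in Schwartz space and are bounded by $C\prod_{v\in\mathcal V}(1+|Y_v|)^{-M}$. The factor $\varepsilon^{N_0}$ in (3.9) cancels the loss in (3.7).

First suppose that all vertices lie in $B_{V+2}$. There the Euclidean AdS integrand is bounded by a multiple of the flat integrand (2.5). At fixed $Y_v$ and $\varepsilon$, the integrand of (4.6) tends to the flat one. By (H2) and dominated convergence, this region tends to the expression (3.9) for the flat integral (2.3).

Next suppose that some vertex lies outside $B_{V+2}$. One of the $V+1$ shells $B_{j+1}\setminus B_j$, $1\le j\le V+1$, contains no vertex. Let $S$ be the set of vertices outside $B_{j+1}$. It is non-empty and disjoint from $\mathcal V$.

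By (P2), a Euclidean propagator from $S$ to a point of $B_j$ is comparable to the propagator from $S$ to $X_*$. The integral over this region is therefore at most

$$C\,c^{2aE-DV}\,I_{\rm out}\,I_{\rm in}(c).$$

Here $I_{\rm out}$ is the integral over $S$ of the lines touching $S$, with their inner ends moved to $X_*$. The factor $I_{\rm in}$ is the integral of the remaining lines and the weights, with the other vertices in $B_j$.

The constant $I_{\rm out}$ is finite. This follows from (H3) on restricting the inner vertices to small separated balls in $B_1$.

To bound $I_{\rm in}$, restrict the flat integral (2.5) to the following region. The points $cY_v$ with $v\notin S$ lie in $B_j$, and those with $v\in S$ lie in fixed separated balls in $B_{j+2}\setminus B_{j+1}$. In the variables $cY$, the lines touching $S$ are bounded below there. The restricted integral is thus at least $C^{-1}c^{2aE-DV}I_{\rm in}(c)$.

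In this region some $|Y_v|$ is at least of order $1/c$. The restricted integral is therefore part of the tail of a convergent integral, and tends to zero. There are finitely many choices of $(j,S)$, so Theorem 1 follows for $\mathcal B=\emptyset$.

## 5 Carrollian expansion of boundary correlators

### 5.1 General procedure

Let $e\in\mathcal B$ separate the legs $I$ from the others. Let $\mathsf C_I$ be the quadratic conformal Casimir of these legs, normalised to act as $\Box$ in the bulk. The familiar identity [25–27] is

$$(\mu_e-\mathsf C_I)\,W_{\mathcal G}=W_{\mathcal G/e},\qquad\mu_e=\Delta_e(\Delta_e-d).\tag{5.1}$$

Let us check that it holds for our distributions. In Euclidean signature, moving the points in $I$ by an isometry $g$ has the same effect as replacing $G_{\Delta_e}(X,X')$ by $G_{\Delta_e}(gX,X')$. Average over $g$ with a test function supported near the identity. The Casimir then acts on the averaged propagator as $\Box$, and $(\mu_e-\Box)G_{\Delta_e}=\delta$ contracts the line. Fubini's theorem applies by (H3). Shrinking the test function to the identity gives (5.1).

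Now write an admissible contour as $\gamma=\gamma_1-i\gamma_2$ with $\gamma_1,\gamma_2$ real. The contours $-i(\gamma_2+z\gamma_1)$ are admissible for $z$ in a strip around the imaginary axis. For small real $z$ they are reparametrised Euclidean contours. Both sides of (5.1) are holomorphic in $z$, so the identity holds at $z=i$, that is on $\gamma$. It then passes to the limit $\varepsilon\to0$.

The linear action of $SO(2,d)$ on $P(cu,x)$ gives the generators

$$\begin{aligned}\mathsf P_\mu&=q_\mu\partial_u+c^2u\Big[\nabla q_\mu\cdot\nabla+\bar q_\mu\big(\tfrac12u\partial_u+\Delta\big)\Big],\\ \mathsf M_{\mu\nu}&=(q\wedge\bar q)_{\mu\nu}\,(u\partial_u+\Delta)+\big((q-\tfrac12c^2u^2\bar q)\wedge\nabla q\big)_{\mu\nu}\cdot\nabla,\end{aligned}\tag{5.2}$$

where $\nabla=\partial/\partial x$ and $(v\wedge w)_{\mu\nu}=v_\mu w_\nu-v_\nu w_\mu$. With $\mathsf P_I$ and $\mathsf M_I$ the sums over $i\in I$,

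$$c^2\mathsf C_I=\mathsf P_I^\mu\mathsf P_{I\mu}-\tfrac12c^2\,\mathsf M_I^{\mu\nu}\mathsf M_{I\mu\nu}.$$

As a check, for a single operator this equals $c^2\Delta(\Delta-d)$.

Under the transform (3.11) we have

$$\partial_u\to-i\epsilon\omega,\qquad u\to-i\epsilon\,\omega^{1-\Delta}\partial_\omega\,\omega^{\Delta-1}.$$

Commutators with $\chi(cu)$ are supported at $|u|\gtrsim1/c$ and contribute $O(c^\infty)$. Hence

$$c^2\mathsf C_I\to-p_e^2+\mathsf D_e,\qquad\mathsf D_e=c^2\mathsf D_e^{(1)}+c^4\mathsf D_e^{(2)},$$

where the differential operators $\mathsf D_e^{(1)},\mathsf D_e^{(2)}$ are independent of $c$ and are read off from (5.2). The leading term is a multiplication operator, and it is invertible on $\Omega_{\mathcal B}$.

Set $\mathsf Q_e=(p_e^2)^{-1}(\mathsf D_e-c^2\mu_e)$. With the normalisation (3.10), equation (5.1) becomes $\mathcal A_{\mathcal G,c}=(p_e^2)^{-1}\mathcal A_{\mathcal G/e,c}+\mathsf Q_e\mathcal A_{\mathcal G,c}+O(c^\infty)$. Iterating,

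$$\mathcal A_{\mathcal G,c}=\sum_{k<N}\mathsf Q_e^k\,\frac1{p_e^2}\,\mathcal A_{\mathcal G/e,c}+\mathsf Q_e^N\mathcal A_{\mathcal G,c}+O(c^\infty).\tag{5.3}$$

Move $\mathsf Q_e^N$ onto the test function. By (3.12), the remainder is $O(c^{2N-N_1})$, with $N_1$ independent of $N$. Therefore

$$\mathcal A_{\mathcal G,c}\simeq\mathsf R_e\,\mathcal A_{\mathcal G/e,c},\qquad\mathsf R_e=\sum_{k\ge0}\Big[\frac1{p_e^2}\big(\mathsf D_e-c^2\mu_e\big)\Big]^k\frac1{p_e^2}.\tag{5.4}$$

The operator $\mathsf R_e$ is a power series in $c^2$ with leading term $1/p_e^2$. Apply (5.4) to each line of $\mathcal B$ in turn, and use Section 4 for $\mathcal G/\mathcal B$. Comparison with (2.4) completes the proofs of Theorems 1 and 2. ∎

### 5.2 Contact diagrams

With a single vertex there are no internal lines, and we may stay in the coordinates (4.2). The prefactors in (4.3) combine with the measure into $(1-c^2Y^2)^\nu$, where

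$$\nu=\tfrac12\Big(\sum_i\Delta_i-d-2\Big).$$

By (4.5) we may expand under the integral. Let $p=\sum_ip_i$. Each factor $Y_\mu$ becomes $i\partial/\partial p^\mu$ acting on $(2\pi)^D\delta^D(p)$. Each factor $u_i^2$ becomes $-\omega_i^{1-\Delta_i}\partial_{\omega_i}^2\omega_i^{\Delta_i-1}$, acting from the left. This gives the expansion of the $n$-point $D$-function to all orders:

$$\begin{aligned}\mathcal A_c^{\rm contact}\simeq i(2\pi)^D\sum_{k\ge0}\ \sum_{m_1,\dots,m_n\ge0}&c^{2k+2|m|}\binom\nu k\prod_{i=1}^n\Big[\frac{\epsilon_i^{m_i}}{2^{m_i}m_i!}\,\omega_i^{1-\Delta_i}\,\partial_{\omega_i}^{2m_i}\,\omega_i^{\Delta_i-1+m_i}\Big]\\ &\times\big(\Box^k(\bar q\cdot\partial)^{|m|}\delta^D\big)(p).\end{aligned}\tag{5.5}$$

Here $|m|=\sum_im_i$, and the $\omega$-derivatives act on everything to their right. The derivatives in the second line are taken with respect to the argument of $\delta^D$. For $n=D=4$, the first term is the contact amplitude found in [13].

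### 5.3 Exchange diagrams

For any tree satisfying (H3), away from its poles, we obtain

$$\mathcal A_c^{\rm tree}\simeq\Big(\prod_e\mathsf R_e\Big)\,\mathcal A_c^{\rm contact}.\tag{5.6}$$

The lines may be taken in any order. Only even powers of $c$ occur, and there are no logarithms. We have assumed neither integer dimensions nor that the diagram truncates to a finite sum of $D$-functions. Derivative interactions that are represented by polynomials in the conformal generators are covered as well, by acting on (5.6) with (5.2).

**Dependence on the exchanged dimension.** The whole series depends on $\Delta_e$ only through $\mu_e$. In particular, it does not distinguish $\Delta_e$ from $d-\Delta_e$. If two trees differ only in the dimension of one line, then

$$\mathcal A_c-\mathcal A_c'=-c^2\,\frac{\mu_e-\mu_e'}{p_e^2}\,A_{\mathcal G}+O(c^4).\tag{5.7}$$

The AdS mass, which is lost in the strict limit, can thus be read off from the first correction.

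**Conformal blocks.** Let $W$ be any distribution on distinct points that is independent of $c$ and is an eigenfunction of $\mathsf C_I$. Normalise it by any power of $c$. Then (3.12) holds, and (5.3) holds without its first term. Hence $\mathcal A_c=O(c^\infty)$ on the part of $\Omega$ where $(\sum_{i\in I}p_i)^2\neq0$.

This applies to a Lorentzian four-point block of any fixed dimension and spin, and in that case the region is all of $\Omega$. Blocks can be singular on the bulk-point locus [4,12], but no finite sum of them contributes to any order of the expansion at non-zero energy.

**Heavy exchange.** Let some lines of $\mathcal B$ have $\Delta_e=\frac d2+m_e/c$ with $m_e>0$, so that $c^2\mu_e=m_e^2-c^2d^2/4$. Assume that (H3) holds when these lines are given some fixed dimension $\Delta_0>d-1$.

Appendix B shows that $G_{\Delta_e}$ obeys the upper bound (P2) of dimension $\Delta_0$, with a constant of order $c^{-a}$. Thus (3.12) and the commutator estimate remain valid, and the derivation of (5.4) is unchanged. On the region $p_e^2+m_e^2\neq0$, it gives

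$$\mathsf R_e=\sum_{k\ge0}\Big[\frac1{p_e^2+m_e^2}\Big(\mathsf D_e+\frac{c^2d^2}4\Big)\Big]^k\frac1{p_e^2+m_e^2}.\tag{5.8}$$

The limit is the Carrollian amplitude for the exchange of a particle of mass $m_e$.

### 5.4 Loop diagrams

**Boundary conditions.** Let $e$ be a loop line in a diagram covered by Theorem 2, and suppose that both $\Delta_e$ and $d-\Delta_e$ are allowed. The two propagators solve the same equation with the same singularity, so their difference is regular at $\zeta=0$. Call its value there $\delta_e$. By (4.10),

$$\mathcal A_c^{\Delta_e}-\mathcal A_c^{d-\Delta_e}=c^{d-1}\delta_e\,A_{\mathcal G\setminus e}+o(c^{d-1}),\tag{5.9}$$

where $\mathcal G\setminus e$ is the graph with $e$ deleted. For the conformally coupled scalar in AdS$_4$, $G_1-G_2=1/(2\pi^2(\zeta+4))$, so $\delta_e=1/(8\pi^2)$. Unlike trees, loops detect the boundary condition at a finite order in $c$.

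**One-loop $\phi^4$ theory in AdS$_4$.** Take the interaction $\lambda\phi^4/4!$ with $\Delta>\frac32$, and absorb tadpoles into the mass. After its bridges are contracted, a one-loop graph is a polygon with at least two legs at each vertex. Polygons with three or more sides are ultraviolet finite and, given (H3), fall under Theorem 2. Only the bubble $G_\Delta^2$ needs renormalisation.

Following differential renormalisation [30], define

$$H(\zeta)=\int_\zeta^\infty\frac{d\zeta_1}{\zeta_1^2(\zeta_1+4)^2}\int_{\zeta_1}^\infty d\zeta_2\ \zeta_2(\zeta_2+4)\,G_\Delta(\zeta_2)^2.\tag{5.10}$$

Then $\Box H=G_\Delta^2$ for $\zeta\neq0$, and the renormalised bubble is $\Box H+b\,\delta$ for a constant $b$. Since the $H$-line is a bridge, $\Box$ acts on the diagram as $\mathsf C_I$.

Integrating the expansions of $G_\Delta^2$ at $0$, $-4$ and $\infty$ shows that $H$ satisfies (P1) and (P2) with dimension $2\Delta$, apart from an extra logarithm at $\zeta=0$. Near that point it is a finite sum of holomorphic functions times $\zeta^{-1}\log^j\zeta$, with

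$$H=-\frac{\log\zeta+k_\Delta}{64\pi^4\,\zeta}+O(\log^2\zeta)$$

for a constant $k_\Delta$. These logarithms do not affect the local integrability of a single line. Sections 3.2, 4.1–4.3 and 5.1 therefore apply to the diagram with an $H$-line, given (H3) for it. They yield a complete expansion in $c^2$ and $\log c$ at any multiplicity.

At four points, this diagram is a convergent exchange integral of dimension $2\Delta>3$. Its leading term follows from the Euclidean transform

$$\int d^4Y\,e^{ip\cdot Y}\,\frac{\log Y^2}{Y^2}=-\frac{4\pi^2}{p^2}\log\frac{e^{2\gamma_E}p^2}{4},$$

which shows that the bubble contributes

$$b-\frac1{16\pi^2}\log\frac{e^{2\gamma_E-k_\Delta}\,(p_e^2-i0)}{4c^2}.$$

Choose $b=\frac1{16\pi^2}\log\big(e^{2\gamma_E-k_\Delta}\Lambda^2/4c^2\big)$, which fixes the coupling at a physical scale $\Lambda$. Through order $\lambda^2$,

$$\mathcal A_c=-i(2\pi)^4\delta^4(p)\Big[\lambda+\frac{\lambda^2}{32\pi^2}\sum_{j=2}^4\log\frac{(p_1+p_j)^2-i0}{\Lambda^2}\Big]+O(c^2\log^2c).\tag{5.11}$$

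This is the standard one-loop amplitude, including its unitarity cut and the running of the coupling.

## 6 Discussion

We have shown that, for a large class of diagrams, the Carrollian amplitude is the limit of the Lorentzian correlator itself and not only of its integrand. For trees and one-loop $\phi^4$ diagrams, it is the first term of a computable expansion. Two mechanisms are responsible. In the bulk, two non-collinear wave packets confine a vertex to the bulk point up to $O(c^\infty)$. On the boundary, the Casimir of a set of legs reduces to a Mandelstam invariant and can be inverted away from the pole.

The results have definite limits.

- We have not treated loop vertices that still carry a single external leg after the bridges are contracted. Some restriction is necessary, since the massless box in four dimensions is infrared divergent. However, infrared finite graphs of this type, such as the six-dimensional box, are also outside our theorems.
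- We have excluded soft and collinear configurations, and with them the two- and three-point amplitudes. Here too the limit needs further definition in general: in four dimensions the $t$-channel pole is not integrable in the forward direction.
- Renormalisation has been carried out only for the one-loop bubble, and only scalar fields have been considered.
- The expansions are asymptotic, and we make no claim about their convergence.

The first case seems the most interesting to pursue. Estimate (4.1) still confines such a vertex to a bundle of null rays. The integral along these rays should produce the infrared logarithms of $\ell$ that have been seen in Mellin space [21].

## A Propagators on a complex contour

Consider a bounded family of admissible contours with $-\operatorname{Im}\gamma'\ge\varepsilon$, where $\varepsilon\le1$. For $l=s-s'\ge0$, write $\gamma(s)-\gamma(s')=\alpha-i\beta$. Then

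$$|\alpha|\le C\min(l,1),\qquad\varepsilon l\le\beta\le Cl,\qquad|\beta-l|\le C.$$

These imply $C^{-1}\varepsilon\sinh\frac l2\le\sinh\frac\beta2\le C\sinh\frac l2$. For real $\vartheta$,

$$|\cos(\alpha-i\beta)-\cos\vartheta|=2\prod_\pm\Big(\sin^2\frac{\alpha\pm\vartheta}2+\sinh^2\frac\beta2\Big)^{1/2}.$$

The quantities $|\sin\frac{\alpha\pm\vartheta}2|$ and $|\sin\frac\vartheta2|$ differ by at most $|\alpha|/2\le C\sinh\frac l2$. Since $\cosh l-\cos\vartheta=2(\sinh^2\frac l2+\sin^2\frac\vartheta2)$, we obtain

$$C^{-1}\varepsilon^2\le\frac{|\cos(\gamma(s)-\gamma(s'))-\cos\vartheta|}{\cosh(s-s')-\cos\vartheta}\le C.\tag{A.1}$$

Taking $\cos\vartheta=y\cdot\hat n$ gives $|K|\le C\varepsilon^{-2\Delta}K_{\rm Eucl}$.

Next take $\cos\vartheta=y\cdot y'+(1-2\eta)\varrho\varrho'$ with $0\le\eta\le1$. This lies in $[-1,1]$, and (A.1) gives

$$C^{-1}\varepsilon^2(\zeta_{\rm Eucl}+4\eta)\le|\zeta+4\eta|\le C(\zeta_{\rm Eucl}+4\eta).$$

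Thus $\zeta$ avoids the cut at distinct points, and $|\zeta+4|\ge C^{-1}\varepsilon^2$. By (P1) and (P2), $|G_\Delta(\zeta)|$ is at most a fixed power of $1/\varepsilon$ times $C\,G_\Delta(\zeta_{\rm Eucl})$. Multiplying these bounds proves (3.7).

## B Uniform bound for heavy propagators

Put $\cosh\sigma=1+\zeta/2$. The half-plane $\operatorname{Re}\sigma>0$ covers the complement of the cut. For $\Delta>2a$, Heine's integral for the Legendre function of the second kind [31] gives

$$G_\Delta=\frac{\Gamma(\Delta-a)}{(2\pi)^{D/2}\,\Gamma(\Delta-2a)}\,(\sinh\sigma)^{-a}\int_0^\infty\frac{\cosh(at)\,dt}{z^{\Delta-a}},\qquad z=\cosh\sigma+\sinh\sigma\cosh t.$$

We can write $z=e^\sigma\cosh^2\frac t2-e^{-\sigma}\sinh^2\frac t2$, so $|z|\ge|e^\sigma|>1$. Also $z=e^\sigma+2\sinh\sigma\sinh^2\frac t2$. Combining the two forms,

$$|z|\ge\tfrac13\big(|e^\sigma|+2|\sinh\sigma|\sinh^2\tfrac t2\big).$$

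For $\Delta\ge\Delta_0>2a$, we first use $|z|>1$ to replace $\Delta$ by $\Delta_0$ in the exponent. We then integrate using the last bound. The ratio of Gamma functions is $O(\Delta^a)$, so

$$|G_\Delta|\le C\,\Delta^a\,|\sinh\sigma|^{-2a}\,|e^\sigma|^{2a-\Delta_0}.$$

Finally, $4|\sinh\sigma|^2=|\zeta||\zeta+4|$, and $|e^\sigma|$ is comparable to $1+|\zeta|$. This is the upper bound (P2) for dimension $\Delta_0$, with constant $C\Delta^a$.

## References

[1] J. Polchinski, *S-matrices from AdS spacetime*, hep-th/9901076.

[2] L. Susskind, *Holography in the flat space limit*, hep-th/9901079.

[3] M. Gary, S. B. Giddings and J. Penedones, *Local bulk S-matrix elements and CFT singularities*, arXiv:0903.4437.

[4] J. Maldacena, D. Simmons-Duffin and A. Zhiboedov, *Looking for a bulk point*, arXiv:1509.03612.

[5] J. Penedones, *Writing CFT correlation functions as AdS scattering amplitudes*, arXiv:1011.1485.

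[6] A. L. Fitzpatrick and J. Kaplan, *Analyticity and the holographic S-matrix*, arXiv:1111.6972.

[7] M. Gary and S. B. Giddings, *The flat space S-matrix from the AdS/CFT correspondence?*, arXiv:0904.3544.

[8] A. Bagchi, S. Banerjee, R. Basu and S. Dutta, *Scattering amplitudes: celestial and Carrollian*, arXiv:2202.08438.

[9] L. Donnay, A. Fiorucci, Y. Herfray and R. Ruzziconi, *Bridging Carrollian and celestial holography*, arXiv:2212.12553.

[10] L. Mason, R. Ruzziconi and A. Yelleshpur Srikant, *Carrollian amplitudes and celestial symmetries*, arXiv:2312.10138.

[11] A. Bagchi, P. Dhivakar and S. Dutta, *AdS Witten diagrams to Carrollian correlators*, arXiv:2303.07388.

[12] L. P. de Gioia and A.-M. Raclariu, *Celestial amplitudes from conformal correlators with bulk-point kinematics*, arXiv:2405.07972.

[13] L. F. Alday, M. Nocchi, R. Ruzziconi and A. Yelleshpur Srikant, *Carrollian amplitudes from holographic correlators*, arXiv:2406.19343.

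[14] H. Kulkarni, R. Ruzziconi and A. Yelleshpur Srikant, *On Carrollian and celestial correlators in general dimensions*, arXiv:2508.06602.

[15] T. Adamo, I. Surubaru and B. Zhu, *From AdS correlators to Carrollian amplitudes with the scattering equations*, arXiv:2512.03677.

[16] J. Ma and R. Ruzziconi, *Spinning Carrollian correlators*, arXiv:2612.39987.

[17] P. Kraus and R. M. Myers, *Carrollian partition functions and the flat limit of AdS*, arXiv:2407.13668.

[18] A. Bagchi, P. Dhivakar, A. Laddha and P. Paul, *Doubly-scaled planar $\mathcal N=4$ SYM & Carroll holography*, arXiv:2608.27410.

[19] W.-B. Liu, J. Long and X.-Q. Ye, *Feynman rules and loop structure of Carrollian amplitudes*, arXiv:2402.04120.

[20] V. Nenmeli and B. Zhu, *On Carrollian loop amplitudes for gauge theory and gravity*, arXiv:2604.08498.

[21] M. Nocchi and L. Rastelli, *An infrared-safe S-matrix for $\mathcal N=4$ super Yang-Mills*, arXiv:2611.21713.

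[22] L. F. Alday and T. Hansen, *The AdS Virasoro-Shapiro amplitude*, arXiv:2306.12786.

[23] K. Skenderis and B. C. van Rees, *Real-time gauge/gravity duality*, arXiv:0805.0150.

[24] S. Hollands and R. M. Wald, *Existence of local covariant time ordered products of quantum fields in curved spacetime*, gr-qc/0111108.

[25] E. D'Hoker, D. Z. Freedman and L. Rastelli, *AdS/CFT 4-point functions: how to succeed at z-integrals without really trying*, hep-th/9905049.

[26] L. Eberhardt, S. Komatsu and S. Mizera, *Scattering equations in AdS: scalar correlators in arbitrary dimensions*, arXiv:2007.06574.

[27] K. Roehrig and D. Skinner, *Ambitwistor strings and the scattering equations on AdS$_3\times$S$^3$*, arXiv:2007.07234.

[28] S. Chakrabortty, S. Hegde and A. Maurya, *Differential representation for Carrollian correlators*, arXiv:2411.09641.

[29] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, Section 3.1.

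[30] D. Z. Freedman, K. Johnson and J. I. Latorre, *Differential regularization and renormalization: a new method of calculation in quantum field theory*, Nucl. Phys. B371 (1992) 353.

[31] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Section 8.711.
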